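\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\MM}{\mathcal M}
\newcommand{\BM}{\overline{\mathcal M}}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\BQQ}{\overline{\mathcal Q}}
\newcommand{\calF}{\mathcal F}
\newcommand{\BFF}{\overline{\mathcal F}}
\newcommand{\TFF}{\widetilde{\mathcal F}}
\newcommand{\WW}{\mathcal W}
\newcommand{\OO}{\mathcal O}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\SL}{\operatorname{SL}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

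\title[The flex and gothic loci via the zeta function]{The flex and gothic loci via the Weierstrass zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{plane cubics, quadratic differentials, elliptic functions, Lyapunov exponents}

\begin{abstract}
D.~Chen computed the divisor class of the flex locus and the intersection numbers on the gothic locus that conjecturally give its sum of Lyapunov exponents. We give a short proof of both results. The flex locus is defined by the equation $\zeta(u_1)+\zeta(u_2)+\zeta(u_3)=0$, where $\zeta$ is the Weierstrass zeta function and the $2u_i$ are the differences of the marked points. Over it, the gothic locus is defined by one linear form. Both results follow by locating the poles of these two equations.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Given $(E,p_1,p_2,p_3)\in\MM_{1,3}$, embed $E$ in $\bbP^2$ by the divisor $P=p_1+p_2+p_3$. The curve belongs to the \emph{flex locus} $\calF$ if the projection from some point $s\notin E$ has three fibers of the form $p_i+2q_i$, $i=1,2,3$. The \emph{gothic locus} $\QQ\calF$ consists of the quadratic differentials $q$ on these curves for which ${\rm div}(q)+P$ is a fiber of such a projection. McMullen--Mukamel--Wright \cite{MMW} introduced the two loci, and proved that the first is totally geodesic and the second is $\SL_2(\bbR)$-invariant. In this note we reprove the two theorems of Chen \cite{C} on their intersection theory.

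Write $\BFF$ for the closure of $\calF$ in $\BM_{1,3}$. As usual, $\delta_{\irr}$ and $\delta_{0;S}$ are the classes of the boundary divisors $\Delta_{\irr}$ and $\Delta_{0;S}$, the latter parameterizing curves with a rational tail marked by $S$.

\begin{theorem}[{\cite[Theorem 1.1]{C}}]
\label{thm:divisor}
In ${\rm Pic}_{\mathbb Q}(\BM_{1,3})$ one has
$$\BFF=\frac43\,\delta_{\irr}+4\big(\delta_{0;\{1,2\}}+\delta_{0;\{1,3\}}+\delta_{0;\{2,3\}}\big)+4\,\delta_{0;\{1,2,3\}}.$$
\end{theorem}

Let $\BQQ_{1,n}\to\BM_{1,n}$ be the vector bundle with fibers $H^0(E,K^{\otimes2}(p_1+\dots+p_n))$, where $K$ is the dualizing sheaf. The projectivized gothic locus has a three-dimensional closure $\bbP\QQ\BFF$ in the bundle of lines $\bbP\BQQ_{1,3}$. Put $\eta=c_1(\OO(-1))$ and $\lambda_1=c_1(\bbE)$, where $\bbE$ is the Hodge line bundle.

\begin{theorem}[{\cite[Theorem 1.2]{C}}]
\label{thm:L}
The gothic locus satisfies
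$$\int_{\bbP\QQ\BFF}\eta^2\lambda_1=-\frac12,\qquad \int_{\bbP\QQ\BFF}\eta^3=-\frac{13}{6},\qquad
2\,\frac{\int_{\bbP\QQ\BFF}\eta^2\lambda_1}{\int_{\bbP\QQ\BFF}\eta^3}=\frac{6}{13}.$$
\end{theorem}

Chen--M\"oller--Sauvaget \cite[Conjecture 4.3]{CMS} predict that this ratio is the sum of Lyapunov exponents $L^+(\QQ\calF)$. Numerical evidence is reported in \cite{C}; we do not address the conjecture itself.

The proof in \cite{C} describes the boundary of $\BFF$ by admissible covers, intersects $\BFF$ with test curves, and then derives two relations for $\eta$ from the level graphs of the incidence variety compactification. We replace these steps by one equation for each locus. This needs no classification of the boundary and no transversality of test curves. It also gives the whole cycle class of $\bbP\QQ\BFF$, see~\eqref{eq:class}.

Several ingredients have precedents. The passage from the $p_i$ to the $q_i$ by halving comes from \cite{MMW}, where lines of cocritical points are obtained from the Cayleyan of $E$ through multiplication by $-2$. The differential with divisor $2q_1-p_2-p_3$ is used in \cite{C}. The $6+2$ tangent directions in Section~\ref{sec:divisor} are the boundary points of types (I) and (II) in \cite{C}, and the curves $B_\pm$ of Section~\ref{sec:gothic} occur there with the same coefficient $2$. No result of these two papers is assumed below. For other invariant varieties resembling the gothic locus, see Eskin--McMullen--Mukamel--Wright \cite{EMMW} and Lam \cite{L}.

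We work with stacks over $\bbC$ and use the standard facts about $\BM_{1,n}$ (see \cite{ACG}), in particular $\delta_{\irr}=12\lambda_1$, $\lambda_1^2=0$ and $\int_{\BM_{1,1}}\lambda_1=\int_{\BM_{1,1}}\psi_1=1/24$. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$.

\section{Equation and class of the flex locus}
\label{sec:divisor}

\subsection*{The equation}
Let $E=\bbC/\Lambda$, with coordinate $z$ and Weierstrass functions $\zeta$ and $\wp=-\zeta'$. On the abelian surface $A=\{u\in E^3: u_1+u_2+u_3=0\}$ define
$$f(u)=\zeta(u_1)+\zeta(u_2)+\zeta(u_3),$$
using lifts to $\bbC$ with sum zero. The quasi-periods cancel, so $f$ is a well-defined odd meromorphic function. By the addition formula \cite[\S23.10]{DLMF}, it is a rational expression in the $\wp(u_i)$ and $\wp'(u_i)$.

Three marked points determine $v\in A$ by $v_i=p_j-p_k$. Call $u\in A$ a \emph{half} of $v$ if $2u=v$. There are $16$ halves. The formula
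$$q_i=p_j-u_i=p_k+u_i$$
puts them in bijection with the triples $(q_1,q_2,q_3)$ such that $p_i+2q_i\sim P$ for all $i$ and $q_1+q_2+q_3\sim P$.

\begin{lemma}
\label{lem:equation}
The projections with fibers $p_i+2q_i$, $i=1,2,3$, correspond bijectively to the halves $u$ of $v$ with $f(u)=0$.
\end{lemma}

\begin{proof}
We first check that every such projection comes from a half, that is, that its $q_i$ are collinear. The center $s$ is off the line through the $p_i$, since the fiber through $p_1$ is not reduced. Choose coordinates $(x_0:x_1:y)$ in which this line is $y=0$ and $s=(0:0:1)$. Then $E$ has an equation $yG=c(x_0,x_1)$, with $G$ a quadratic form monic in $y$. On the line $\overline{sp_i}$ the form $G$ cuts out $2q_i$. Its discriminant in $y$ is thus a binary quadratic form with three zeros, and vanishes. So $G$ is a square, and the $q_i$ are collinear.

Now take any half $u$. Choose lifts to $\bbC$ with $2u_i=p_j-p_k$, and set
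$$g_i(z)=\zeta(z-p_j)-\zeta(z-p_k)+2\zeta(u_i).$$
This elliptic function has simple poles at $p_j,p_k$ and vanishes at $q_i$. By Abel's theorem ${\rm div}(g_i)+P=p_i+2q_i$. The residues show that $g_1$ and $g_2$ are linearly independent modulo constants, and
$$g_1+g_2+g_3=2f(u).$$
Hence the three divisors $p_i+2q_i$ lie in a pencil if and only if $f(u)=0$. This pencil has no base point, because the $p_i$ are distinct and therefore so are the $q_i$.
\end{proof}

To control degenerations, take $\Lambda=\bbZ+\bbZ\tau$ with $\tau$ in the standard fundamental domain. Then $dz$ generates $\bbE$, also at $\tau=\ii\infty$. The Fourier expansion \cite[\S23.8]{DLMF}
$$\zeta(z)=2\zeta(\tfrac12)z+\pi\cot\pi z+4\pi\sum_{n\ge1}\frac{e^{2\pi\ii n\tau}}{1-e^{2\pi\ii n\tau}}\sin2\pi nz\qquad(|\Im z|<\Im\tau)$$
gives the uniform estimate
\begin{equation}
\label{eq:cot}
f(u)=\pi\sum_i\cot\pi u_i+O\big(e^{-2\pi\Im\tau/3}\big)\qquad\text{if all }|\Im u_i|\le\tfrac23\Im\tau.
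\end{equation}

\begin{lemma}
\label{lem:collision}
Consider a sequence $(\tau,u)$ with $f(u)=0$, along which one $u_i$ tends to $0$. Then all three tend to $0$, and $(u_1:u_2:u_3)$ accumulates only at $(1:\rho:\rho^2)$ and $(1:\rho^2:\rho)$, where $\rho=e^{2\pi\ii/3}$.
\end{lemma}

\begin{proof}
Say $u_1\to0$. Lift $u_2$ so that $|\Re u_2|\le\frac12$ and $|\Im u_2|\le\frac12\Im\tau$, and put $u_3=-u_1-u_2$. Since $\pi\cot\pi z-1/z$ is bounded for $|\Re z|\le\frac23$, the estimate~\eqref{eq:cot} shows that $\sum1/u_i$ is bounded. Multiplying by $u_1$ gives $1-u_1^2/(u_2u_3)\to0$. So $u_2/u_1$ and $u_3/u_1$ have sum $-1$ and product tending to $1$.
\end{proof}

\subsection*{The divisor class}
The form $f(u)\,dz$ does not depend on the choice of the coordinate $z$. Hence the product over all halves
$$\Phi(v)=\prod_{2u=v}f(u)$$
defines a rational section $\Phi\,dz^{16}$ of $\bbE^{\otimes16}$ on $\BM_{1,3}$. On $\MM_{1,3}$ it is regular, and by Lemma~\ref{lem:equation} its zero set is $\calF$.

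\begin{proof}[Proof of Theorem~\ref{thm:divisor}]
We compute the divisor of this section. Fix a general $E$. The fiber of $\BM_{1,3}\to\BM_{1,1}$ over $E$ is the blow-up of $A$ at $v=0$. The exceptional curve is cut out by $\Delta_{0;\{1,2,3\}}$, and the strict transform of $v_i=0$ by $\Delta_{0;\{j,k\}}$. Near $v=0$ the halves are $u=\epsilon+v/2$ with $\epsilon\in A[2]$, and there are three cases.
\begin{itemize}
\item If $\epsilon=0$, then $v_1v_2v_3f(u)$ is holomorphic with leading term $2(v_1v_2+v_2v_3+v_3v_1)$.
\item If $\epsilon_i$ is the only zero entry (three choices for each $i$), then $v_if(u)$ is a unit.
\item If no entry is zero (six choices), then $f(u)$ is holomorphic. As $f$ is odd, $f(\epsilon)=0$, and the leading term is $-\frac12\sum\wp(\epsilon_i)v_i$.
\end{itemize}
Thus $(v_1v_2v_3)^4\,\Phi$ is holomorphic near $0$, and its leading term is a product of eight linear forms. On the corresponding lines, $-v_1/v_2$ takes the two values $e^{\pm\pi\ii/3}$ and the six cross-ratios of the branch points of $\wp$. For general $E$ these eight values are distinct and differ from $0,1,\infty$. Therefore $\Phi$ has order $-4$ along each $\Delta_{0;\{j,k\}}$, and order $8-12=-4$ along $\Delta_{0;\{1,2,3\}}$.

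The same expansion shows that the zero divisor of $\Phi$ in $A$ is reduced near $v=0$. Every complete curve in $A$ meets $u_1=0$ or $u_2=0$. So by Lemma~\ref{lem:collision} every component of the zero divisor of $f$ passes through the origin, and the same then holds for $\Phi$. Hence the zero divisor of $\Phi$ in $A$ is reduced everywhere. Since $\Phi$ does not vanish identically for any $E$, it has order one along each component of $\calF$.

Finally, fix a general $v\in\bbC^3$ with sum zero and let $\Im\tau\to\infty$. Each half can be written as $\epsilon+v/2$, where the $\Im\epsilon_i$ are either all zero or a permutation of $0,\frac12\Im\tau,-\frac12\Im\tau$. Recall that $\cot\pi z\to\mp\ii$ as $\Im z\to\pm\infty$. By~\eqref{eq:cot}, $f(u)$ tends to $\pi\sum\cot\pi u_i$ in the first case, and to a single term $\pi\cot\pi u_i$ in the second. These limits are finite and nonzero, so the section has order zero along $\Delta_{\irr}$. Altogether
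\begin{equation}
\label{eq:F}
\BFF=16\lambda_1+4\sum_{|S|\ge2}\delta_{0;S},
\end{equation}
and $16\lambda_1=\frac43\delta_{\irr}$.
\end{proof}

\section{Class and intersection numbers of the gothic locus}
\label{sec:gothic}

The bundle $\BQQ_{1,n}$ is the logarithmic cotangent bundle of $\BM_{1,n}$, and $\BQQ_{1,1}=\bbE^{\otimes2}$. The cotangent sequence of the map $\mu$ forgetting $p_n$ reads
\begin{equation}
\label{eq:sequence}
0\to\mu^*\BQQ_{1,n-1}\to\BQQ_{1,n}\to\bbL_n\to0,
\end{equation}
where $\bbL_n$ is the cotangent line at $p_n$, and the map to it takes the polar part at $p_n$. Consequently $\BQQ_{1,3}$ has Chern roots $2\lambda_1$, $a$, $b$, where $a$ is the pullback of $\psi_2$ under forgetting $p_3$, and $b=\psi_3$.

Let $\WW_i\subset\BQQ_{1,3}$ be the pullback of $\BQQ_{1,2}$ under forgetting $p_i$. Then
\begin{equation}
\label{eq:span}
\BQQ_{1,3}=\WW_1+\WW_2+\WW_3.
\end{equation}
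Indeed, on any stable curve one of $p_1,p_2$ can be forgotten without contracting the component of $p_3$. By~\eqref{eq:sequence} with $n=2$, the corresponding $\WW_i$ surjects onto $\bbL_3=\BQQ_{1,3}/\WW_3$ at that curve.

Since $\Phi$ vanishes simply along $\calF$, a general point of $\calF$ has a unique half $u$ with $f(u)=0$. The fiber of the gothic locus there is the plane $V$ spanned by the $g_i\,dz^2$, and $\bbP\QQ\BFF$ is the closure of the union of the lines $\bbP V$. The plane $V$ is complementary to $\bbC\,dz^2$. Projecting along it defines a rational linear form
$$\phi\colon\BQQ_{1,3}\dashrightarrow\bbE^{\otimes2},\qquad \ker\phi=V,\qquad\phi(dz^2)=dz^2,$$
on the normalization $\TFF$ of $\BFF$. The fiber of $\WW_i$ has basis $dz^2$, $g_i\,dz^2$, and $g_i(q_i)=0$. So on $\WW_i$ the form $\phi$ is evaluation at $q_i$:
\begin{equation}
\label{eq:evaluation}
\phi(g\,dz^2)=g(q_i)\,dz^2\qquad\text{for }g\,dz^2\in\WW_i.
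\end{equation}

In $\Delta_{0;\{1,2,3\}}=\BM_{1,1}\times\BM_{0,4}$, let $B_\pm\cong\BM_{1,1}$ be the two curves on which the tail has its node at $\infty$ and $(p_1,p_2,p_3)=(1,\rho^{\pm1},\rho^{\mp1})$.

\begin{lemma}
\label{lem:poles}
The form $\phi$ vanishes along no divisor of $\TFF$, and its polar divisor pushes forward to $2B_++2B_-$.
\end{lemma}

\begin{proof}
The first claim holds because $\phi$ is the identity on $\bbE^{\otimes2}$. Let $\Gamma\subset\TFF$ be a prime divisor, and take a small disc transverse to $\Gamma$ at a general point. By~\eqref{eq:span} it suffices to find the order of the pole of $\phi$ on each $\WW_i$ over this disc.

Forget $p_i$, and contract the rational tail of the central fiber if there is one. In the resulting family, $dz$ generates the relative dualizing sheaf, and $p_j,p_k$ are sections through smooth points, which may now meet. The bundle $K^{\otimes2}(p_j+p_k)$ is the pullback of its counterpart on the contracted family, so $\WW_i=H^0(\OO(p_j+p_k))\,dz^2$. By properness $q_i$ also extends to a section.

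If $q_i$ meets neither $p_j$ nor $p_k$, then~\eqref{eq:evaluation} is regular. Otherwise $u_i\to0$, and the three sections meet at one point, where $z$ is a local coordinate. The central fiber is then irreducible, so $\OO(p_j+p_k)$ is globally generated. Its local generator $1/\big((z-p_j)(z-p_k)\big)$ takes the value $-1/u_i^2$ at $q_i$. Hence the pole has order exactly $2\ord(u_i)$.

Thus $\phi$ has a pole along $\Gamma$ if and only if some $u_i\to0$. In that case Lemma~\ref{lem:collision} shows that the $p_i$ collide in the shape of an equilateral triangle, so $\Gamma$ maps onto $B_+$ or $B_-$. Conversely, the general points of $B_\pm$ are the two directions given by the factor $\epsilon=0$ in the proof of Theorem~\ref{thm:divisor}. As the eight directions are distinct, $\BFF$ is smooth and transverse to $\Delta_{0;\{1,2,3\}}$ there, and each $u_i=v_i/2$ is a local equation for $B_\pm$ in $\BFF$. So the pole along $B_\pm$ has order two.
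\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
On the pullback of $\bbP\BQQ_{1,3}$ to $\TFF$, the form $\phi$ is a rational section of $\OO(1)\otimes\bbE^{\otimes2}$. Its divisor is the closure of the union of the lines $\bbP V$, minus the preimage of the polar divisor of $\phi$. Push this forward to $\bbP\BQQ_{1,3}$ and apply Lemma~\ref{lem:poles}. Suppressing pullbacks from $\BM_{1,3}$, we get
\begin{equation}
\label{eq:class}
\bbP\QQ\BFF=(2\lambda_1-\eta)\,\BFF+2(B_++B_-).
\end{equation}

The pushforward of $\eta^{2+m}$ to $\BM_{1,3}$ is the complete symmetric polynomial of degree $m$ in the Chern roots $2\lambda_1,a,b$. On $B_\pm$ the classes $a$ and $b$ vanish, and $\lambda_1$ has degree $1/24$. Therefore
$$\int_{\bbP\QQ\BFF}\eta^3=-(a^2+ab+b^2)\,\BFF+\frac13,\qquad
\int_{\bbP\QQ\BFF}\eta^2\lambda_1=-\lambda_1(a+b)\,\BFF+\frac16.$$

It remains to pair these two classes with the terms of~\eqref{eq:F}. The string and dilaton equations give $\int\psi^2=\int\lambda_1\psi=1/24$ on $\BM_{1,2}$, and $\lambda_1a^2=0$, $\lambda_1ab=2/24$, $\lambda_1b^2=1/24$ on $\BM_{1,3}$. On each $\Delta_{0;\{j,k\}}\cong\BM_{1,2}$, one of $a,b$ restricts to zero and the other to a $\psi$-class. On $\Delta_{0;\{1,2,3\}}$ we have $a=0$, while $b$ is the point class of $\BM_{0,4}$. The pairings are thus
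$$\begin{array}{c|ccc}
 & \lambda_1 & \delta_{0;\{j,k\}} & \delta_{0;\{1,2,3\}}\\ \hline
a^2+ab+b^2 & 3/24 & 1/24 & 0\\
\lambda_1(a+b) & 0 & 1/24 & 1/24
\end{array}$$
By~\eqref{eq:F}, $(a^2+ab+b^2)\,\BFF=(48+12)/24=5/2$ and $\lambda_1(a+b)\,\BFF=16/24=2/3$. Hence
$$\int_{\bbP\QQ\BFF}\eta^3=-\frac52+\frac13=-\frac{13}{6},\qquad
\int_{\bbP\QQ\BFF}\eta^2\lambda_1=-\frac23+\frac16=-\frac12,$$
and the ratio in the theorem is $6/13$.
\end{proof}

\begin{thebibliography}{EMMW}

\bibitem[ACG]{ACG}
E.~Arbarello, M.~Cornalba, and P.~Griffiths, \emph{Geometry of algebraic curves, Volume II}, Grundlehren Math. Wiss. 268, Springer, 2011.

\bibitem[C]{C}
D.~Chen, \emph{Dynamical invariants and intersection theory on the flex and gothic loci}, arXiv:2105.11487.

\bibitem[CMS]{CMS}
D.~Chen, M.~M\"oller, and A.~Sauvaget, \emph{Masur--Veech volumes and intersection theory: the principal strata of quadratic differentials}, with an appendix by G.~Borot, A.~Giacchetto, and D.~Lewa\'nski, arXiv:1912.02267.

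\bibitem[DLMF]{DLMF}
\emph{NIST Digital Library of Mathematical Functions}, Chapter 23: Weierstrass elliptic and modular functions, \url{https://dlmf.nist.gov/23}.

\bibitem[EMMW]{EMMW}
A.~Eskin, C.~McMullen, R.~Mukamel, and A.~Wright, \emph{Billiards, quadrilaterals and moduli spaces}, J. Amer. Math. Soc. \textbf{33} (2020), 1039--1086.

\bibitem[L]{L}
Y.~H.~J.~Lam, \emph{Invariant subvarieties, reflection groups, and non-abelian Hodge theory}, arXiv:2612.23333.

\bibitem[MMW]{MMW}
C.~McMullen, R.~Mukamel, and A.~Wright, \emph{Cubic curves and totally geodesic subvarieties of moduli space}, Ann. of Math. (2) \textbf{185} (2017), 957--990.

\end{thebibliography}

\end{document}
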